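\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Common roots of Bernstein--Sato polynomials]{Common roots of Bernstein--Sato polynomials of equisingular plane curves}
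\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the numbers in $(-1,0)$ that are roots of the Bernstein--Sato polynomial of every reduced plane curve germ of a given topological type.
They are exactly those found by Blanco, who asked whether his list is complete.
Below $-1$ the list is not complete, but all common roots are shown to be of geometric origin.
For branches, we relate a missing root to the pole order of a logarithmic residue.
This attaches an explicit root to each value of a differential form outside the semigroup, for any number of Puiseux pairs.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f\in\OO=\CC\{x,y\}$ define a reduced singular plane curve germ $C$.
The \emph{Bernstein--Sato polynomial} $b_f(s)$ is the monic polynomial of least degree such that $b_f(s)f^s=P(s)f^{s+1}$ for some differential operator $P(s)$ depending polynomially on $s$.
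Its roots are rational numbers in $(-2,0)$ whose exponentials are the eigenvalues of the monodromy (see \cite{Mal75,Kas76}).
Modulo $\ZZ$, they therefore depend only on the topological type of $C$.
The roots themselves are analytic invariants: $-23/35$ is a root for $x^7+y^5+x^5y^3$ but not for $x^7+y^5$ (see \cite{Kat81}).

This leads to two problems for a fixed topological type.
The first concerns the roots of a general curve and is the subject of Yano's conjecture (see \cite{Yan82,Bla21}).
The second, which we study here, is to find the \emph{topological roots}, that is, the roots shared by all curves of the given type.
Examples are the opposites of the jumping numbers in $(0,1)$ (see \cite{ELSV04}) and the poles of the topological zeta function (see \cite{Loe88}).
Building on work of Lichtin~\cite{Lic89} and Loeser~\cite{Loe88}, Blanco~\cite{Bla24} gave a list of topological roots that contains both families.

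To describe it, let $E$ be an exceptional component of the minimal embedded resolution of $C$, with valuation $v_E$ and semigroup $\Gamma_E:=v_E(\OO\setminus\{0\})$.
Set $N_E:=v_E(f)$ and let $k_E-1$ be the order of $dx\wedge dy$ along $E$.
Denote by $r_E$ the number of components $E'$ of the total transform of $C$ that meet $E$.
One calls $E$ a \emph{rupture divisor} if $r_E\ge3$.
We call a neighbor $E'$ \emph{dead} if the part of the total transform attached to $E$ through $E'$ contains no branch of $C$.
For $\sigma\in\QQ$, we set
\[
\delta_E(\sigma):=r_E-2-\#\{\text{dead neighbors $E'$ of $E$ with $\sigma N_{E'}\in\ZZ$}\}.
\]
In the interval $(-1,0)$, Blanco's result takes the following form (see \cite[Thms.~1, 2]{Bla24} and Remark~\ref{compare}).

\begin{thm}[Blanco]\label{blanco}
For a rational number $0<\sigma<1$, condition \textup{(A)} below implies condition \textup{(B)}:
\begin{enumerate}
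\item[(A)] there is a rupture divisor $E$ with $\sigma N_E-k_E\in\Gamma_E$ and $\delta_E(\sigma)>0$;
\item[(B)] $-\sigma$ is a topological root.
\end{enumerate}
\end{thm}

Blanco asked whether his list contains all topological roots (see \cite[\S1.1]{Bla24}).
To exclude a candidate one has to produce a special curve that misses it.
If the topological type contains a quasihomogeneous curve, then this curve will do.
Beyond this case, we know of the following result of Artal Bartolo, Cassou-Nogu\`es, Luengo, and Melle-Hern\'andez \cite[\S2]{ACLM17}, which continues \cite{CN87} and also covers the roots below $-1$.

\begin{thm}[Artal Bartolo et al.]
Condition \textup{(B)} implies condition \textup{(A)} if $C$ is a branch with two Puiseux pairs whose monodromy has pairwise distinct eigenvalues.
\end{thm}

The hypothesis on the eigenvalues means that each candidate comes from a single divisor and a single vanishing cycle.
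In general, many divisors and cycles contribute to the same candidate, and all contributions must be cancelled at once.
We show that there is always enough freedom to do so.

\begin{thm}\label{main}
Conditions \textup{(A)} and \textup{(B)} are equivalent for every reduced plane curve germ $C$.
If \textup{(A)} fails, then one can change finitely many Puiseux coefficients of $C$, keeping its topological type, so that $-\sigma$ is not a root of the Bernstein--Sato polynomial of the new curve.
\end{thm}

Blanco says that a root is of \emph{geometric origin} if it equals $-(k_E+v_E(g))/N_E$ for some $E$ and some $g\in\OO$.

\begin{cor}\label{origin}
Every topological root other than $-1$ of a reduced plane curve germ is of geometric origin.
\end{cor}

\begin{rmk}\label{below}
Blanco's list is subject to the bound $v_E(g)<N_E$, and below $-1$ it is not complete.
Indeed, every ordinary quadruple point is isomorphic to its tangent cone and so has the root $-3/2$, while $k_E=2$ and $N_E=4$.
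For reduced curves, the answer to his question is thus positive in $[-1,0)$ and negative in $(-2,-1)$.
We do not determine the topological roots in the latter interval, and we do not treat non-reduced curves.
\end{rmk}

Now let $C$ be a branch with characteristic $(\beta_0;\beta_1,\dots,\beta_l)$ and semigroup $\Gamma=\langle\bb_0,\dots,\bb_l\rangle$, and set $e_i:=\gcd(\beta_0,\dots,\beta_i)$.

\begin{cor}\label{branch}
The topological roots in $(-1,0)$ of a branch are the numbers $-\lambda/(e_{i-1}\bb_i)>-1$ where $1\le i\le l$ and
\[
\lambda\in\beta_0+\beta_i+\langle\bb_0,\dots,\bb_i\rangle,\qquad e_{i-1}\nmid\lambda,\qquad\bb_i\nmid\lambda.
\]
\end{cor}

Further roots are forced by analytic data.
The \emph{value} of a differential form on a branch is one plus its order on the normalization.
Let $\Lambda$ be the set of values of the holomorphic $1$-forms on $(\CC^2,0)$.
Guimar\~aes and Hernandes~\cite{GH25} showed that each $\lambda\in\Lambda\setminus\Gamma$ gives rise to some root of $b_f$.
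For one Puiseux pair they identified this root as $-\lambda/(\beta_0\beta_1)$, as conjectured by Senovilla-Sanz (see also \cite{AM26,Str26} for related recent work).
Using the duality between logarithmic residues and the Jacobian ideal due to Granger and Schulze~\cite{GS14}, we obtain a formula for all branches.

\begin{thm}\label{values}
Let $C$ be a branch, let $\lambda\notin\Gamma$ be a positive integer, and let $i$ be minimal with $e_i\mid\lambda$.
If $-\lambda/(e_{i-1}\bb_i)$ is not a root of $b_f$, then some logarithmic $1$-form along $C$ has a residue with a pole of order exactly $\lambda$, and $\lambda\notin\Lambda$.
In particular, $-\lambda/(e_{i-1}\bb_i)$ is a root of $b_f$ for every $\lambda\in\Lambda\setminus\Gamma$.
\end{thm}

\begin{rmk}\label{compare}
Blanco states Theorem~\ref{blanco} in terms of the residue numbers of a $2$-form at the neighbors $E'$ of $E$, which are congruent to $-\sigma N_{E'}$ modulo $\ZZ$.
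By \cite[Thm.~1]{Bla24}, the form can be chosen so that non-zero integers occur only at dead neighbors.
Under (A), it then has a vanishing residue number or three non-integral ones, as required in \cite[Thm.~2]{Bla24}.
Our arguments do not depend on this translation, since we prove both implications.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Puiseux discs and their semigroups}\label{discs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we express condition (A) in terms of Puiseux series and draw numerical consequences from its failure.
A rational number $0<\sigma<1$ is fixed from now on.

Let $\PP=\bigcup_N\CC\{x^{1/N}\}$ be the ring of Puiseux series.
The word \emph{conjugate} refers to its Galois group over $\CC\{x\}$.
After a change of coordinates and multiplication by a unit, neither of which affects $b_f$, we have
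\[
f=\prod_k(y-y_k),\qquad y_k\in\PP,\quad\ord y_k\ge1.
\]

A \emph{disc} of \emph{height} $h\in\QQ_{\ge1}$ is a set $B=\{\zeta\in\PP\mid\ord(\zeta-\xi)\ge h\}$ with $\ord\xi\ge1$.
We take for $\xi$ the unique element of $B$ all of whose exponents are less than $h$.
The disc is the disjoint union of its \emph{directions}
\[
B(z_0):=\{\zeta\in\PP\mid\ord(\zeta-\xi-z_0x^h)>h\},\qquad z_0\in\CC.
\]
Let $p$ be the least common denominator of the exponents of $\xi$, which is also the number of conjugates of $B$.
Let $n$ be the denominator of $ph$, and set $d:=pn$.
We add an index $B$ to these and later data when necessary.

For $0\ne g\in\OO$, define $v_B(g)\in\frac1d\ZZ$ and $0\ne\ini_Bg\in\CC[z]$ by
\[
g(x,\xi+x^hz)=x^{v_B(g)}\ini_Bg(z)+\text{terms of higher order in $x$}.
\]
We set $\Gamma_B:=v_B(\OO\setminus\{0\})$.
If $g$ is a unit times $x^c\prod_\zeta(y-\zeta)$, then
\begin{equation}\label{val}
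v_B(g)=c+\sum_\zeta\min\{h,\ord(\zeta-\xi)\},
\end{equation}
and the multiplicity of $z_0$ as a zero of $\ini_Bg$ is the number of roots $\zeta$ in $B(z_0)$.
Let $\phi\in\CC\{x\}[y]$ be the minimal polynomial of $\xi$ and set $t:=v_B(\phi)$.
Note that $\ini_B\phi$ is a constant multiple of $z$.

\begin{lem}\label{semi}
Let $B$ be a disc and $0\ne g\in\OO$.
\begin{enumerate}
\item\label{semi1} We have $\ini_Bg=z^aP(z^n)$ with $P$ a polynomial, where $0\le a<n$ is determined by $v_B(g)-ah\in\frac1p\ZZ$.
\item\label{semi2} We have $v_B(g)\ge t\deg\ini_Bg$. For $g=f$, equality holds if and only if every $y_k$ lies in a conjugate of $B$.
\item\label{semi3} If $v_B(g)<nt$, then $P$ is constant.
\item\label{semi4} Let $a\ge0$ be an integer and let $v\in ah+\frac1p\ZZ$ satisfy $v+h+1>(a+1)t$. Then some element of $\OO$ has value $v$ and initial form $z^a$.
\end{enumerate}
\end{lem}

\begin{proof}
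For $\epsilon^n=1$, the substitution
\begin{equation}\label{deck}
x^{1/d}\mapsto\epsilon x^{1/d},\qquad z\mapsto\epsilon^{-dh}z
\end{equation}
fixes $x$ and $\xi+x^hz$, and hence $x^{v_B(g)}\ini_Bg$.
As $dh$ is prime to $n$, this gives \eqref{semi1}.
Each conjugate of $B$ contains exactly $\deg\ini_Bg$ roots of $g$ and one root of $\phi$.
So \eqref{semi2} follows from \eqref{val}, and \eqref{semi3} follows from \eqref{semi2}.

By \eqref{val}, $t-h=\ord\phi_y(x,\xi)\in\frac1p\ZZ$.
By Dedekind's formula, the semigroup of the branch $\phi=0$ has conductor $p(t-h-1)+1$.
In the situation of \eqref{semi4}, $p(v-at)$ is an integer greater than $p(t-h-1)$.
Hence $\ord g_0(x,\xi)=v-at$ for some $g_0\in\CC\{x\}[y]$ of degree less than $p$.
A root of $g_0$ in $B$ would give one in each of the $p$ conjugates of $B$.
So $\ini_Bg_0$ is constant, and a constant multiple of $g_0\phi^a$ is the desired element.
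\end{proof}

A disc $B$ is a \emph{node} if at least two of its directions contain roots of $f$.
For a node, we write
\[
q:=v_B(f),\qquad F:=\ini_Bf=cz^{m_0}\prod_{i=1}^r(z^n-w_i)^{m_i},\qquad m:=\deg F,
\]
with $m_0\ge0$, $r\ge1$, distinct $w_1,\dots,w_r\ne0$, and $m_1,\dots,m_r\ge1$.
By Lemma~\ref{semi}.\eqref{semi2}, $q\ge mt$.
We call $B$ \emph{total} if $q=mt$, that is, if its conjugates contain all $y_k$.

\begin{dfn}
A node $B$ is \emph{admissible} if $\sigma q\in\frac1d\ZZ$.
In this case, we set
\[
\nu_B:=\sigma q-h-1
\]
and define the integer $0\le a_B<n$ by $\nu_B-a_Bh\in\frac1p\ZZ$.
The \emph{exponents} of $B$ are
\[
\eps_0:=\frac{a_B+1-\sigma m_0}n,\qquad\eps_\infty:=\frac{\sigma m-a_B-1}n,\qquad\mu_i:=\sigma m_i,\quad i=1,\dots,r.
\]
The point $0$ is \emph{removable} if $m_0=0$ and $\eps_0\in\ZZ$.
The point $\infty$ is \emph{removable} if $B$ is total and $\eps_\infty\in\ZZ$.
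We denote by $\delta_B$ the number $r$ minus the number of removable points, and call $B$ \emph{critical} if $\delta_B>0$.
\end{dfn}

Note that $\eps_0\le1$, with equality if and only if $0$ is removable, and that
\begin{equation}\label{sum}
\eps_0+\eps_\infty=\mu_1+\dots+\mu_r.
\end{equation}

We recall the standard dictionary with the resolution (see \cite{EN85,Wal04}).
Conjugacy classes of nodes $B$ correspond to rupture divisors $E$ of $xf$, with $v_E=dv_B$, $N_E=dq$, and $k_E=d(h+1)$.
The function $w=z^n$ is a coordinate on $E$.
The neighbors of $E$ meet it at $w_1,\dots,w_r$, at $\infty$, and, unless $n=1$ and $m_0=0$, at $0$.
Branches of $C$ lie beyond each $w_i$.
They lie beyond $0$ if and only if $m_0>0$, and beyond $\infty$ if and only if $B$ is not total.
If $\sigma N_E\in\ZZ$, then the exponent at $E\cap E'$ is an integer if and only if $\sigma N_{E'}$ is one.
The axis $x=0$ has $N_{E'}=0$ and so adds only a removable point.
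It follows that $\delta_B=\delta_E(\sigma)$ for admissible $B$, and condition (A) reads
\begin{equation}\label{Aprime}
\nu_B\in\Gamma_B\text{ for some critical node $B$}.
\end{equation}
It depends only on the topological type of $C$.

\begin{lem}\label{gap}
Let $B$ be a critical node with $\nu_B\notin\Gamma_B$.
Then $\sigma q\le nt$ and $\mu_i<1$ for $i=1,\dots,r$.
Moreover, each of the points $0$ and $\infty$ is removable if its exponent is an integer.
\end{lem}

\begin{proof}
By Lemma~\ref{semi}.\eqref{semi4}, $\sigma q\le(a_B+1)t\le nt$.
Hence $\sigma m\le a_B+1$, with strict inequality unless $B$ is total.
This gives $-1<\eps_\infty\le0$, with $\eps_\infty=0$ only for total $B$.
As $m_0<m$, it also gives $0<\eps_0\le1$, and the last claim follows.
By \eqref{sum}, $\sum\mu_i\le1$.
In case of equality, both $0$ and $\infty$ are removable and so $r\ge3$.
Thus $\mu_i<1$ in any case.
\end{proof}

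%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted periods}\label{periods}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we characterize the root $-\sigma$ by periods of $f^{-\sigma}$ and compute these periods at the nodes.
Expansions of this kind along rupture divisors go back to \cite{Var81,Loe88,Lic89} (see also \cite{Bla21,Bla24}).
They are normally used to detect roots.
To exclude a root, we need to know in addition that no cycle has been missed.

Let $U$ be the complement of $C$ in a Milnor ball and let $\LL$ be the local system on $U$ spanned by the determinations of $f^{-\sigma}$.
For $\Delta\in H_2(U,\LL)$ and $g\in\OO[1/f]$, the period
\[
I_\Delta(g):=\int_\Delta gf^{-\sigma}\,dx\wedge dy
\]
is well defined, because $\Delta$ can be moved into any smaller ball.

\begin{prp}\label{crit}
The number $-\sigma$ is a root of $b_f$ if and only if $I_\Delta(g)\ne0$ for some $\Delta\in H_2(U,\LL)$ and some $g\in\OO$.
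\end{prp}

\begin{proof}
Let $\omega$ be a holomorphic $2$-form and $\gamma(\tau)$ a horizontal family of $1$-cycles on the Milnor fibers $f=\tau$.
By \cite{Mal74}, there is an expansion
\[
\int_{\gamma(\tau)}\frac\omega{df}=\sum_{\alpha>0}\tau^{\alpha-1}\bigl\langle A_\alpha(\omega)+\log\tau\cdot\mathsf NA_\alpha(\omega),\gamma\bigr\rangle.
\]
Here $A_\alpha(\omega)$ lies in the generalized eigenspace $H_\alpha$ of the cohomological monodromy that corresponds to $\alpha$ modulo $\ZZ$.
The operator $\mathsf N$ is a non-zero multiple of the logarithm of the unipotent part of the monodromy, and $\mathsf N^2=0$.

By \cite{Mal75}, $b_f(s)/(s+1)$ is the minimal polynomial of $-\partial_\tau\tau$ on $\tilde H''/\tau\tilde H''$, where $\tilde H''$ is the saturation under $\partial_\tau\tau$ of the Brieskorn lattice formed by these expansions.
Since $\sigma<1$, the exponent $\sigma$ does not occur in $\tau\tilde H''$.
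So $-\sigma$ is a root if and only if $A_\sigma(\omega)\ne0$ for some $\omega$.

In this case, $\omega$ can be chosen with $A_\sigma(\omega)\notin\mathsf NH_\sigma$.
This is clear if $\mathsf NH_\sigma=0$.
Otherwise, the weight two quotient $H_\sigma/\ker\mathsf N$ is non-zero and of Hodge type $(1,1)$ in Varchenko's mixed Hodge structure.
The step $F^1H_\sigma$ of its Hodge filtration is spanned by classes $A_\sigma(\omega)$ (see \cite{Var81} or \cite[Ch.~13]{AGV88}).
So $\mathsf NA_\sigma(\omega)\ne0$ for some $\omega$, and this $\omega$ is as required.

Thus $-\sigma$ is a root if and only if $\langle A_\sigma(\omega),\gamma\rangle\ne0$ for some $\omega$ and some eigenvector $\gamma$ of the monodromy in the dual of $H_\sigma$.
By the Wang sequence of the Milnor fibration, $H_2(U,\LL)$ consists of the cycles swept out by these eigenvectors as $\tau$ runs through a circle.
The integral of $f^{-\sigma}\omega$ over such a cycle equals $2\pi\sqrt{-1}\,\langle A_\sigma(\omega),\gamma\rangle$.
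\end{proof}

\begin{rmk}
The proof shows that $-\sigma$ is a double root if and only if $\mathsf NH_\sigma\ne0$, which is a topological condition.
So each topological root in $(-1,0)$ has the same multiplicity for all curves of the given type.
\end{rmk}

Let $B$ be an admissible node and $w=z^n$.
Let $\mathscr A$ be the ring of regular functions on $\CC\setminus\{0,w_1,\dots,w_r\}$ and set
\[
\Phi:=w^{\eps_0}\prod_{i=1}^r(w-w_i)^{-\mu_i}.
\]
Up to a constant factor, $\Phi=z^{a_B+1}F^{-\sigma}$.
In the twisted de Rham cohomology $\mathscr A\Phi\,dw/d(\mathscr A\Phi)$, we denote by $W_B$ the subspace of classes without residue at the removable points.
This is the first cohomology of a local system of rank one on the curve obtained by filling in the removable points.
That curve is non-compact and has Euler characteristic $-\delta_B$.
Hence
\begin{equation}\label{dim}
\dim W_B=\delta_B\quad\text{unless all exponents of $B$ are integers}.
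\end{equation}

For $g\in\OO[1/f]$, substitute $y=\xi+x^hz$ and expand
\[
gf^{-\sigma}=x^{-\sigma q}F^{-\sigma}\sum_{v\ge v_B(g)}x^vR_v(z),\qquad R_v\in\CC[z,1/F].
\]
The first coefficient is $\ini_Bg$.
Each term $x^vR_v$ is invariant under \eqref{deck}, and so $R_{\nu_B}\in z^{a_B}\mathscr A$.
We can therefore define the twisted de Rham class
\[
c_B(g):=\bigl[R_{\nu_B}F^{-\sigma}dz\bigr].
\]
It vanishes if $v_B(g)>\nu_B$ and equals $[\ini_Bg\cdot F^{-\sigma}dz]$ if $v_B(g)=\nu_B$.

Let $\gamma$ be a $1$-cycle in $\{F\ne0\}\subset\CC$ with coefficients in the determinations of $F^{-\sigma}$.
Since $\sigma dq\in\ZZ$, the product of a small circle and $\gamma$ is sent by the map
\begin{equation}\label{chart}
(u,z)\mapsto(x,\xi+x^hz),\qquad x^{1/d}=u,
\end{equation}
to a cycle $\Delta(B,\gamma)\in H_2(U,\LL)$.
Integration over $u$ gives
\begin{equation}\label{per}
I_{\Delta(B,\gamma)}(g)=2\pi\sqrt{-1}\,d\int_\gamma R_{\nu_B}F^{-\sigma}dz.
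\end{equation}
A form in $\mathscr A\Phi\,dw$ is exact if and only if its pullback to the $z$-line is exact, as one sees by averaging over the $n$th roots of unity.
So $c_B(g)=0$ if and only if \eqref{per} vanishes for all $\gamma$.
Conjugate nodes give the same cycles.

\begin{prp}\label{local}\
\begin{enumerate}
\item\label{local1} For any admissible node $B$, we have $c_B(\OO)\subseteq W_B$. If $c_B(\OO)\ne0$, then $-\sigma$ is a root of $b_f$.
\item\label{local2} Assume that \textup{(A)} fails. If $c_B(\OO)=0$ for all critical nodes $B$, then $-\sigma$ is not a root of $b_f$.
\end{enumerate}
\end{prp}

\begin{proof}
We use the decomposition of the link complement into Seifert pieces (see \cite{EN85}).
Let $S$ be the boundary of a polydisc $\{|x|\le\eta,\ |y|\le\eta'\}$ with $\eta\ll\eta'\ll1$.
We may replace $U$ by $M:=S\setminus C$.
For a node $B$, consider the solid torus
\[
V_B:=\{|x|=\eta,\ |y-\xi(x)|\le\varrho\eta^h\text{ for some determination of $\xi$}\}
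\]
and its boundary $T_B$.
If first $\varrho$ is large and then $\eta$ is small, these solid tori are nested or disjoint in the same way as the conjugacy classes of nodes.
The exterior of the largest one is a solid torus.
Let $M_B$ be obtained from $V_B$ by removing $C$ and the interiors of the smaller solid tori.

The map \eqref{chart} is an $n$-fold covering of $V_B$ with deck transformations \eqref{deck}.
The preimage of $M_B$ deformation retracts onto $S^1\times Z$, where $Z$ is the disc $|z|\le\varrho$ minus small discs around the zeros of $F$.
By transfer and the K\"unneth formula, $H_2(M_B,\LL)$ is spanned by the cycles $\Delta(B,\gamma)$ if $B$ is admissible, and is zero otherwise.

Call $B$ \emph{resonant} if $\LL$ is trivial on $T_B$.
On $T_B$, the function $f$ is close to a constant multiple of $x^{q-mh}(y-\xi)^m$.
So $B$ is resonant if and only if $\sigma m\in\ZZ$ and $\sigma q-\sigma mh\in\frac1p\ZZ$.
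Equivalently, $B$ is admissible and $\eps_\infty\in\ZZ$.
If $B$ is total, then the exterior $K_B$ of $V_B$ in $S$ is a knot exterior disjoint from $C$.
Its first homology is generated by a meridian in $T_B$.
So $\LL$ is trivial on $K_B$ if $B$ is total and resonant.

\smallskip

\eqref{local1}
If $\infty$ is removable, then $T_B=\partial K_B$ is zero in $H_2(M,\LL)$.
By \eqref{per}, applied to the circle $|z|=\varrho$, the residue of $c_B(g)$ at $\infty$ vanishes.
If $0$ is removable, then $R_{\nu_B}F^{-\sigma}$ is holomorphic at $z=0$.
This proves the first claim, and the second follows from \eqref{per} and Proposition~\ref{crit}.

\smallskip

\eqref{local2}
We begin with an observation.
\begin{itemize}
\item[$(*)$] An admissible node with only integral exponents properly contains a resonant node.
\end{itemize}
Indeed, $\Phi$ is then a rational function of $w$, so $x^{-\sigma q}F^{-\sigma}$ is single valued on $S^1\times Z$ and invariant under \eqref{deck}.
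Thus $\LL$ is trivial on $M_B$.
As $\sigma m_1\in\ZZ$ forces $m_1\ge2$, the boundary of $M_B$ contains the torus of a smaller node.

Next we show that every resonant node is total.
Otherwise, let $B$ be minimal among the resonant nodes that are not total.
Since $q>mt$, Lemma~\ref{semi}.\eqref{semi4} with $a=\sigma m-1$ gives $\nu_B\in\Gamma_B$.
As \eqref{Aprime} fails, $\delta_B\le0$.
But $\infty$ is not removable, so $r=1$ and $0$ is removable.
By \eqref{sum}, all exponents are integers.
Then $(*)$ yields a smaller resonant node, which cannot be total, and this is a contradiction.

The conjugacy classes of total nodes form a chain.
If there is a resonant node, let $B_*$ be a minimal one, set $K:=K_{B_*}$, and let $\mathscr B$ be the set of nodes contained in $B_*$.
Otherwise, let $K$ be the outer solid torus and $\mathscr B$ the set of all nodes.
In both cases, $H_2(K,\LL)=0$ and $M$ is the union of $K$ and the $M_B$ with $B\in\mathscr B$.
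By $(*)$, formula \eqref{dim} applies to all admissible $B\in\mathscr B$.
So $c_B(\OO)=0$ for each of them: by hypothesis if $B$ is critical, and by part \eqref{local1} otherwise.
By Proposition~\ref{crit}, it remains to show that the $H_2(M_B,\LL)$ with $B\in\mathscr B$ span $H_2(M,\LL)$.

All gluing tori other than $T:=T_{B_*}$ carry a non-trivial local system of rank one, and their homology vanishes.
By the Mayer--Vietoris sequence, we are done if there is no resonant node.
Otherwise, it suffices to check that
\begin{equation}\label{mv}
H_1(T,\LL)\to H_1(K,\LL)\oplus H_1(M_{B_*},\LL)
\end{equation}
is injective.
The source has a basis consisting of the $u$-circle and the $z$-circle.
Some $\mu_i$ is not an integer, by $(*)$ and \eqref{sum}, so $H_0(Z,\LL)=0$.
Hence the $u$-circle is zero in $H_1(M_{B_*},\LL)$.
The $z$-circle is non-zero there: its transfer is $n$ times the outer boundary of $Z$, which does not bound since $Z$ has other boundary components.
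Finally, the $u$-circle is non-zero in $H_1(K,\LL)$, because its linking number with the core $\phi=0$ of $V_{B_*}$ is $dt\ne0$.
So \eqref{mv} is injective.
\end{proof}

We now give two non-vanishing statements for twisted forms.
The first one recovers Theorem~\ref{blanco}.
It rests on the degree argument of Deligne and Mostow \cite[Prop.~2.14]{DM86}, which was applied to plane curves in \cite{Loe88}.

\begin{lem}\label{lead}
If $B$ is critical and $\nu_B\in\Gamma_B$, then $c_B(\OO)\ne0$.
\end{lem}

\begin{proof}
Call a polynomial $P$ \emph{available} if $z^{a_B}P(z^n)$ is the initial form of an element of $\OO$ of value $\nu_B$.
The polynomial $1$ is available, by Lemma~\ref{semi}.\eqref{semi3} if $\nu_B<nt$ and by Lemma~\ref{semi}.\eqref{semi4} otherwise.
By the latter and $q\ge mt$, every $P\ne0$ with $\deg P<\eps_\infty$ is available.
If $B$ is not total, then so is every $P$ with $\deg P=\eps_\infty$.

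We need an available $P$ such that $\theta:=P\Phi\,dw/w$ is not exact.
At each point $o\in\{0,w_1,\dots,w_r,\infty\}$, write $\theta$ as a unit times $\tau^{e(o)}d\tau/\tau$ in a local coordinate $\tau$.
For $P=1$, the numbers $e(o)$ are $\eps_0,1-\mu_1,\dots,1-\mu_r,\eps_\infty$.
By \eqref{sum}, their sum is $r$, and this remains true if $P$ vanishes only at the points $o$.
We choose $P$ as follows.
\begin{enumerate}
\item[(a)] If $\eps_\infty$ is not a positive integer, take $P=1$.
\item[(b)] If $\eps_\infty$ is a positive integer and $B$ is not total, take $P=w^{\eps_\infty}$.
\item[(c)] If $\eps_\infty$ is a positive integer, $B$ is total, and some $o\ne\infty$ has a non-integral exponent, take $P=(w-o)^{\eps_\infty-1}$.
\item[(d)] In the remaining case, take $P=(w-w_1)^{\mu_1-1}$. Here $\eps_0\le0$, or $\eps_0=1$ and $r\ge3$. So $\mu_1\le\eps_\infty$ by \eqref{sum}, and $P$ is available.
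\end{enumerate}
In cases (b) and (d), $\theta$ has a simple pole and is not exact.
In cases (a) and (c), $e(o)$ can be a positive integer only if $o$ is removable and $e(o)=1$.
Suppose that $\theta=d\Psi$ with $\Psi\in\mathscr A\Phi$.
Then $\ord_o\Psi\ge0=e(o)-1$ at these points, and $\ord_o\Psi=e(o)$ at the other points $o$.
The orders of $\Psi$ on the projective line add up to zero, and $\Psi$ has no further poles.
This gives $0\ge\delta_B$, a contradiction.
\end{proof}

The second statement concerns motions of the Puiseux roots of $f$.
A \emph{displacement} of order $j\in\QQ$ is a tuple $D=(D_k)=(\gamma_kx^j)$ with $\gamma_k\in\CC$ such that $y_k\mapsto D_k$ commutes with conjugation.
For a node $B$, we set
\[
S_B(D):=\sum_{y_k\in B}\frac{\gamma_k}{z-z_k},\qquad\text{where }y_k\in B(z_k).
\]
For $y=\xi+x^hz$, the order of $y-y_k$ is $h$ if $y_k\in B$ and less than $h$ otherwise.
Therefore
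\begin{equation}\label{frac}
\sum_k\frac{D_k}{y-y_k}=x^{j-h}S_B(D)+\text{terms of higher order}.
\end{equation}

Let $j\in\frac1d\ZZ$, and choose an $n$th root $z_0$ of one of the $w_i$.
The stabilizer of $B(z_0)$ in the Galois group fixes $\xi+z_0x^h$ and hence $x^{1/d}$.
So there is a unique displacement with $D_k=x^j$ for $y_k\in B(z_0)$ and $D_k=0$ for $y_k$ outside the conjugates of $B(z_0)$.
We obtain $r$ displacements in this way, and call them \emph{elementary at $B$}.

\begin{lem}\label{span}
Let $B$ be admissible with $\mu_1,\dots,\mu_r\notin\ZZ$, and let $r_0$ be the number of integers among $\eps_0$ and $\eps_\infty$.
Let $j\in\frac1d\ZZ$ and $a\in\ZZ$ satisfy $\sigma q-1-j-ah\in\frac1p\ZZ$.
Then the classes $[z^aS_B(D)F^{-\sigma}dz]$, for $D$ elementary at $B$ of order $j$, span a space of dimension at least $r-r_0$.
\end{lem}

\begin{proof}
Define $1\le\kappa\le n$ by $j-\kappa h\in\frac1p\ZZ$.
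A conjugation that fixes $B$ and sends $x^h$ to $\epsilon x^h$ sends $x^j$ to $\epsilon^\kappa x^j$.
Hence
\[
S_B(D)=m_i\sum_{\epsilon^n=1}\frac{\epsilon^\kappa}{z-\epsilon z_0}=m_inz_0^{n-\kappa}\frac{z^{\kappa-1}}{z^n-w_i}.
\]
Set $b:=(a+\kappa-\sigma m_0)/n-1$.
The hypothesis gives $b\equiv\eps_0$ modulo $\ZZ$.
The forms in question span the $r$-dimensional space of all
\[
\theta=w^bQ(w)\prod_i(w-w_i)^{-\mu_i-1}dw,\qquad Q\in\CC[w],\quad\deg Q<r.
\]
Suppose that $\theta=d\Psi$ with $\Psi\in\mathscr A\Phi$.
As the $\mu_i$ are not integers, $\Psi$ is unique and has the form $w^bR(w)\prod_i(w-w_i)^{-\mu_i}$ with a Laurent polynomial $R$.
At each of the $r_0$ points with integral exponent, $\Psi$ has a Laurent expansion.
Assume that the constant terms of these expansions vanish.
Then $\Psi=O(w^{b+1})$ at $0$ and $\Psi=O(w^{b-\sum\mu_i})$ at $\infty$.
So $R$ vanishes at $0$ and is bounded at $\infty$, which forces $R=0$.
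The exact forms $\theta$ thus form a space of dimension at most $r_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing a root}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{main} and its corollaries.
As in \cite{ACLM17}, the strategy is to choose coefficients so that all obstructions vanish.
We first record the effect of a displacement.

\begin{lem}\label{move}
Let $D$ be a linear combination of displacements of order $j$ that are elementary at nodes of height less than $j$, and set $\tilde f:=\prod_k(y-y_k-D_k)$.
Then $\tilde f\in\OO$ has the topological type of $f$.
It has the same nodes of height less than $j$, with the same $q$ and $F$.
Let $B$ be one of these nodes, assume it is admissible, and let $\tilde c_B$ be its class map for $\tilde f$.
Then, for $g\in\OO$,
\[
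\tilde c_B(g)-c_B(g)=
\begin{cases}
0&\text{if }v_B(g)>\sigma q-1-j,\\
\sigma\bigl[\ini_Bg\cdot S_B(D)F^{-\sigma}dz\bigr]&\text{if }v_B(g)=\sigma q-1-j.
\end{cases}
\]
\end{lem}

\begin{proof}
If $\ord(y_k-y_{k'})\ge j$, then $D_k=D_{k'}$.
So the orders of all differences of roots are preserved, and so is the Galois action on the roots.
These data determine the characteristic exponents of the branches and their intersection numbers.
This proves the first claims.
As $j>h$, formula \eqref{frac} gives
\[
(\tilde f/f)^{-\sigma}=\prod_k\Bigl(1-\frac{D_k}{y-y_k}\Bigr)^{-\sigma}=1+\sigma x^{j-h}S_B(D)+\cdots.
\]
The last claim follows since $\nu_B-(j-h)=\sigma q-1-j$.
\end{proof}

A displacement that is elementary at one node also moves the roots in smaller nodes.
The next lemma shows that, if (A) fails, this does no harm.

\begin{lem}\label{tri}
Assume that \textup{(A)} fails.
Let $A$ and $B$ be non-conjugate critical nodes with $h_A\le h_B<j$, let $D$ be elementary at $A$ of order $j$, and let $g\in\OO$ satisfy $v_B(g)=\sigma q_B-1-j$.
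Then $\ini_Bg\cdot S_B(D)F_B^{-\sigma}dz$ is exact.
\end{lem}

\begin{proof}
We may assume that $D_k\ne0$ for some $y_k\in B$.
After replacing $A$ by a conjugate, $B$ is then contained in a direction $A(z_0)$ with $z_0\ne0$.
All roots in $B$ are moved by the same amount, so $S_B(D)$ is a constant multiple of $F_B'/F_B$.
If $\ini_Bg$ is constant, then the form is a multiple of $d(F_B^{-\sigma})$.

Suppose that $\ini_Bg$ is not constant.
Then $g$ has a root in $B\subset A(z_0)$, so $\ini_Ag$ vanishes at $z_0\ne0$.
By \eqref{val}, Lemma~\ref{semi}.\eqref{semi3}, and Lemma~\ref{gap},
\[
v_B(g)\ge v_A(g)\ge n_At_A\ge\sigma q_A.
\]
Again by Lemma~\ref{gap}, fewer than $1/\sigma$ roots of $f$ lie in $A(z_0)$.
The other roots contribute equally to $q_A$ and $q_B$ in \eqref{val}, and hence $\sigma q_B\le\sigma q_A+h_B-h_A$.
It follows that
\[
v_B(g)\ge\sigma q_B-h_B+h_A>\sigma q_B-1-j,
\]
contrary to the hypothesis.
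\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (A) holds, then it holds for every curve of the same topological type.
So (B) follows from Lemma~\ref{lead} and Proposition~\ref{local}.\eqref{local1}.

Assume now that (A) fails, so that $\nu_B\notin\Gamma_B$ for all critical nodes of all curves of the given type.
Choose $N$ such that all $y_k$ lie in $\CC\{x^{1/N}\}$.
Then $d_B$ divides $N$ for every node $B$.
For $j\in\frac1N\ZZ$, consider the property
\begin{itemize}
\item[$(P_j)$] $c_B(g)=0$ for all critical nodes $B$ and all $g\in\OO$ with $v_B(g)>\sigma q_B-1-j$.
\end{itemize}
Property $(P_1)$ holds because $\sigma q_B-2\ge\nu_B$.
For large $j$, property $(P_j)$ implies that $-\sigma$ is not a root, by Proposition~\ref{local}.\eqref{local2}.
So it suffices to show the following: if $f$ satisfies $(P_j)$, then there is a displacement $D$ of order $j$ as in Lemma~\ref{move} such that $\tilde f$ satisfies $(P_{j+1/N})$.
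That is, we need
\begin{equation}\label{goal}
\tilde c_B(g)=0\quad\text{whenever $B$ is critical and }v_B(g)\ge\sigma q_B-1-j.
\end{equation}

For a node of $\tilde f$ with $h_B\ge j$, the inequality in \eqref{goal} implies $v_B(g)\ge\nu_B$.
As $\nu_B\notin\Gamma_B$, it even implies $v_B(g)>\nu_B$, and there is nothing to prove.
For $h_B<j$, the case of strict inequality is covered by $(P_j)$ and Lemma~\ref{move}.
It remains to consider a set $\mathscr B$ of representatives of the conjugacy classes of critical nodes with $h_B<j$ and $\sigma q_B-1-j\in\Gamma_B$.
Note that $j\in\frac1{d_B}\ZZ$ for $B\in\mathscr B$.

For each $B\in\mathscr B$, choose $g_B\in\OO$ of value $\sigma q_B-1-j$.
This value is less than $n_Bt_B$ by Lemma~\ref{gap}.
By Lemma~\ref{semi}.\eqref{semi1} and \eqref{semi3}, we may assume that $\ini_Bg_B=z^a$, and every element of the same value is a constant multiple of $g_B$ plus an element of higher value.
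By Lemma~\ref{move}, condition \eqref{goal} now amounts to the linear system
\begin{equation}\label{system}
\ell_B(D):=\sigma\bigl[\ini_Bg_B\cdot S_B(D)F_B^{-\sigma}dz\bigr]=-c_B(g_B),\qquad B\in\mathscr B.
\end{equation}

Let $\mathscr D_B$ be the span of the displacements of order $j$ that are elementary at $B$.
By Proposition~\ref{local}.\eqref{local1}, applied to $f$ and $\tilde f$, both sides of \eqref{system} lie in $W_B$.
By Lemma~\ref{gap}, Lemma~\ref{span}, and \eqref{dim},
\[
\dim\ell_B(\mathscr D_B)\ge\delta_B=\dim W_B.
\]
So $\ell_B\colon\mathscr D_B\to W_B$ is surjective.
By Lemma~\ref{tri}, $\ell_B(\mathscr D_A)=0$ for all $A\ne B$ in $\mathscr B$ with $h_A\le h_B$.
If $\mathscr B$ is ordered by height, then the map
\[
(\ell_B)_B\colon\bigoplus_{B\in\mathscr B}\mathscr D_B\to\bigoplus_{B\in\mathscr B}W_B
\]
is therefore block triangular with surjective diagonal blocks.
Hence \eqref{system} has a solution.
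\end{proof}

\begin{proof}[Proof of Corollary~\ref{origin}]
Roots in $(-1,0)$ are covered by Theorem~\ref{main}.
Let $-\alpha\in(-2,-1)$ be any root of $b_f$.
It gives an eigenvalue of the monodromy different from $1$.
By A'Campo's formula~\cite{AC75}, the characteristic polynomial of the monodromy is $(\tau-1)\prod_E(\tau^{N_E}-1)^{r_E-2}$.
So $\alpha N_E\in\ZZ$ for some rupture divisor $E$.
The corresponding node satisfies $\alpha q>q\ge mt\ge nt$.
Lemma~\ref{semi}.\eqref{semi4} now gives $\alpha q-h-1\in\Gamma_B$, that is, $\alpha N_E-k_E\in\Gamma_E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{branch}]
Up to conjugation, a branch has one node $B_i$ for each $i=1,\dots,l$.
It is total, with $r=1$, $m_0=0$, $m_1=e_i$, $m=e_{i-1}$, and
\[
h=\frac{\beta_i}{\beta_0},\quad p=\frac{\beta_0}{e_{i-1}},\quad d=\frac{\beta_0}{e_i},\quad t=\frac{\bb_i}{\beta_0},\quad\Gamma_{B_i}=\frac1{\beta_0}\langle\bb_0,\dots,\bb_i\rangle
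\]
(see \cite[Ch.~4]{Wal04}).
Write $\sigma=\lambda/(e_{i-1}\bb_i)$, so that $\sigma q=\lambda/\beta_0$ and $\beta_0\nu_{B_i}=\lambda-\beta_0-\beta_i$.
Then $B_i$ is admissible if and only if $\lambda\in e_i\ZZ$.
In this case,
\begin{equation}\label{branchexp}
\eps_0\in\ZZ\iff\sigma q\in\tfrac1p\ZZ\iff e_{i-1}\mid\lambda,\qquad
\eps_\infty\in\ZZ\iff\sigma m\in\ZZ\iff\bb_i\mid\lambda.
\end{equation}
The second chain uses $q=mt$ and $t-h\in\frac1p\ZZ$.
The claim follows from Theorem~\ref{main} and \eqref{Aprime}.
\end{proof}

The curve constructed in Theorem~\ref{main} depends on $\sigma$.
The following example shows that this cannot be avoided.

\begin{exa}
Every branch with semigroup $\langle6,9,19\rangle$ has, in suitable coordinates, a parametrization
\[
x=u^6,\qquad y=u^9+u^{10}+bu^{11}+\cdots.
\]
By Corollary~\ref{branch}, neither $-26/57$ nor $-29/57$ is a topological root.
At the node $B=B_2$, we substitute $y=u^9+u^{10}z$ and find $F=8(z^3-1)$ and
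\[
f=u^{57}F\cdot\Bigl(1+u\Bigl(\frac{3z}2-\frac{3bz}{z^3-1}\Bigr)+\cdots\Bigr).
\]
Set $\theta:=[zF^{-\sigma}dz]$.
Differentiating $z^2F^{-\sigma}$ shows that
\[
3\sigma\Bigl[\frac z{z^3-1}F^{-\sigma}dz\Bigr]=(2-3\sigma)\theta.
\]
For both values of $\sigma$, this class is non-zero by Lemma~\ref{span}.
One obtains
\[
c_B(y)=(2-3\sigma)\bigl(b+\tfrac12\bigr)\theta\quad\text{for }\sigma=\tfrac{26}{57},\qquad
c_B(x^2)=\frac{18b-29}{38}\,\theta\quad\text{for }\sigma=\tfrac{29}{57}.
\]
These classes do not vanish for the same $b$.
So every such branch has $-26/57$ or $-29/57$ as a root, and none has only topological roots.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic residues and values of differentials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that a missing root turns the periods of $f^{-\sigma-1}$ into logarithmic residues.
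Theorem~\ref{values} follows by computing their pole order.

Let $\OO_C=\OO/\langle f\rangle$, with total ring of fractions $Q(\OO_C)$ and Jacobian ideal $\JJ_C=\langle f_x,f_y\rangle$.
Let $\RR_C\subset Q(\OO_C)$ be the module of residues of logarithmic $1$-forms along $C$ in the sense of Saito~\cite[\S2]{Sai80}.
Granger and Schulze \cite[Prop.~3.4]{GS14} proved that
\begin{equation}\label{dual}
\RR_C=\{\rho\in Q(\OO_C)\mid\rho\JJ_C\subseteq\OO_C\}.
\end{equation}
We write $\Res$ for the sum of the residues of a meromorphic $1$-form on the branches of $C$.
The dualizing module of $C$ is generated by $dx/f_y$ (see \cite[Ch.~IV]{Ser59}).
By local duality, the pairing $\Res(\rho g\,dx/f_y)$ thus identifies $Q(\OO_C)/\OO_C$ with the space of linear forms on $\OO_C$ that vanish on a power of the maximal ideal.

The role of the ideal $\langle f,f_x,f_y\rangle$ in the next proof is the same as in \cite{HS99,GH25}.

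\begin{prp}\label{residue}
The number $-\sigma$ is not a root of $b_f$ if and only if, for every $\Delta\in H_2(U,\LL)$, there is a $\rho_\Delta\in\RR_C$ such that
\[
I_\Delta(g/f)=\Res\Bigl(\rho_\Delta\frac{g\,dx}{f_y}\Bigr)\qquad\text{for all }g\in\OO.
\]
\end{prp}

\begin{proof}
If such residues exist, then $I_\Delta(\OO)=0$ for all $\Delta$, and Proposition~\ref{crit} applies.
Conversely, if $-\sigma$ is not a root, then $I_\Delta(\OO)=0$.
So the linear form $g\mapsto I_\Delta(g/f)$ factors through $\OO_C$.
By Stokes' theorem, $\sigma I_\Delta(gf_y/f)=I_\Delta(g_y)=0$, and similarly for $f_x$.
Hence the form vanishes on $\JJ_C$, which has finite colength.
It is therefore given by some $\rho_\Delta\in Q(\OO_C)$ with $\rho_\Delta\JJ_C\subseteq\OO_C$, and $\rho_\Delta\in\RR_C$ by \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Since $\lambda\notin\Gamma$, we have $i\ge1$.
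Set $\sigma:=\lambda/(e_{i-1}\bb_i)$ and let $B=B_i$ be the node from the proof of Corollary~\ref{branch}.
The number $\sigma q=\lambda/\beta_0$ lies in $\frac1d\ZZ$ but not in $\Gamma_B$.
By Lemma~\ref{semi}.\eqref{semi4}, it is less than $nt$.
As $q=ne_it$, this means that $\mu_1=\sigma e_i<1$, and in particular $0<\sigma<1$.
By \eqref{branchexp}, neither $\eps_0$ nor $\eps_\infty$ is an integer.

Let $D$ be the elementary displacement at $B$ of order $j:=\lambda/\beta_0-1$.
By Lemma~\ref{span} with $a=0$, the form $S_B(D)F^{-\sigma}dz$ has a non-zero integral over some cycle $\gamma$.
Assume that $-\sigma$ is not a root, and let $\rho\in\RR_C$ be the residue attached to $\Delta=\Delta(B,\gamma)$ by Proposition~\ref{residue}.

Let $\omega$ be a form of value at least $\lambda$ on the normalization of $C$.
It is holomorphic and so belongs to the dualizing module.
Thus $\omega=g\,dx/f_y$ with $g\in\CC\{x\}[y]$ of degree less than $\beta_0$.
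By Lagrange interpolation,
\[
\frac gf=\sum_k\frac{G_k}{y-y_k},\qquad G_k:=\frac{g(x,y_k)}{f_y(x,y_k)}.
\]
The value of $\omega$ is $\beta_0(\ord G_k+1)$, so $\ord G_k\ge j$.
The terms of order $j$ of the $G_k$ form a displacement.
Since all $y_k$ are conjugate, it equals $cD$ for a constant $c$, and $c\ne0$ if and only if $\omega$ has value exactly $\lambda$.
As $j-h=\nu_B$, formulas \eqref{frac} and \eqref{per} give
\[
\Res(\rho\omega)=I_\Delta(g/f)=2\pi\sqrt{-1}\,dc\int_\gamma S_B(D)F^{-\sigma}dz.
\]
So $\Res(\rho\omega)$ vanishes for forms of value greater than $\lambda$ and is non-zero for forms of value $\lambda$.
This means that $\rho$ has a pole of order exactly $\lambda$.

Finally, a holomorphic form $\omega=g_1dx+g_2dy$ restricts to $(g_1f_y-g_2f_x)\,dx/f_y$ on $C$.
By \eqref{dual}, $\Res(\rho\omega)=0$, so the value of $\omega$ is not $\lambda$.
(This last step is one direction of Pol's symmetry between the values of $\RR_C$ and $\JJ_C$, see \cite{Pol18}.)
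Hence $\lambda\notin\Lambda$.
\end{proof}

\end{document}
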